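\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An Approximation Scheme for Minimum Average Distance Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a planar point set, we look for a triangulation in which the average length of the shortest path between two points is as small as possible, with edges weighted by their Euclidean length. We give a deterministic efficient polynomial-time approximation scheme for this problem. The pairs of points may be weighted arbitrarily, so the scheme also applies to the average stretch. The main tool is a structural theorem: every crossing-free graph can be replaced by a triangulation of dilation $\O(1/\sqrt{\eps})$ in which no distance is longer by more than a factor $1+\eps$. This trade-off is optimal.
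\end{abstract}

\section{Introduction}

A basic task in \emph{network design} is to connect a set of sites so that the traffic between them travels as little as possible. When the network must be a spanning tree, this is the optimum communication problem of Hu~\cite{Hu}. It is NP-hard even for uniform traffic~\cite{JLR}, and in that case it has a polynomial-time approximation scheme (PTAS)~\cite{Wu}. Kozma~\cite{Kozma} introduced a geometric version in which the sites are points in the plane and the links are straight segments that may not cross. Extra links never hurt, so the network can be taken to be a triangulation.

Formally, we are given a set $S\subset\R^2$ of $n$ points and a \emph{demand} $D(p,q)\ge0$ for each pair of points. For a graph $T$ on $S$, let $d_T$ be the shortest-path distance when each edge is weighted by its Euclidean length. For a fixed integer $k\ge1$, we want a triangulation $T$ of $S$ that minimizes
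\[
\W(T)=\sum_{\{p,q\}\subseteq S} D(p,q)\,d_T(p,q)^k .
\]
The case $k=1$, $D\equiv1$ is the Euclidean {\sc Minimum Average Distance Triangulation (madt)} problem, and $\W(T)$ is then the Wiener index. The ratio $d_T(p,q)/|pq|$ is the \emph{stretch} of a pair, and the largest stretch is the \emph{dilation} of $T$. With $D(p,q)=|pq|^{-k}$ we minimize the $k$-th moment of the stretch.

\paragraph{Triangulations with short paths.}
Kozma~\cite{Kozma} solved {\sc madt} with unit edge weights for simple polygons and for point sets in general position, and proved it NP-complete for arbitrary positive weights. He asked whether the hard variant has a PTAS, and singled out metric, in particular Euclidean, weights as the main open case. Abu-Affash \emph{et al.}~\cite{ACLM} studied Euclidean trees of minimum Wiener index and gave an exact algorithm for points in convex position. Fekete \emph{et al.}~\cite{FKP} compute triangulations of minimum dilation in practice.

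To our knowledge, the best guarantee so far for Euclidean {\sc madt} came from the Delaunay triangulation, whose dilation is below $1.998$~\cite{Xia} (see~\cite{MCD} for recent progress). Dilation bounds cannot give a ratio close to one, since some point sets force dilation above $1.43$ in every triangulation~\cite{DG}. The usual partitioning methods also meet an obstacle. One long edge can separate many close pairs, so decisions at different scales interfere.

\paragraph{Our results.}
In \S\,\ref{sec:scheme} we give, for arbitrary demands, a deterministic $(1+\eps)$-approximation whose running time is a function of $\eps$ times a fixed polynomial. It covers Euclidean {\sc madt} for point sets and convex polygons, the average stretch, and every fixed moment of the stretch.

The interference between scales is removed in \S\,\ref{sec:repair}. We show that any crossing-free graph can be turned into a triangulation of dilation $\O(1/\sqrt\eps)$ while each of its distances grows by a factor of at most $1+\eps$. The dilation bound is tight. An algorithm may therefore ignore a small fraction of the demand and repair its solution afterwards.

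The repair rests on the \emph{diamond property} of Das and Joseph~\cite{DJ}. For triangulations with diamond angle $\tau$, the dilation bounds of~\cite{DJ} and of Bose, Lee and Smid~\cite{BLS} are of order $\tau^{-4}$. In \S\,\ref{sec:diamond} we prove the bound $\O(1/\tau)$, in a form that also applies to graphs that are not triangulations.

Several ideas are borrowed. The rerouting in \S\,\ref{sec:repair} is a variant of the one-sided Delaunay paths of Dobkin \emph{et al.}~\cite{DFS}. The scheme uses shifting~\cite{HM,Arora}, and counts branchings of shortest paths as is done for distance preservers~\cite{CE}.

\section{Results}

\subsection{Conventions and known tools}\label{sec:tools}

A \emph{plane graph} has straight edges that do not cross and contain no vertex in their interior. A triangulation is a maximal plane graph. Inputs are rational, and ``polynomial'' refers to their size. Our algorithms need sums of square roots only approximately.

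A plane graph stays plane when its vertices are perturbed slightly. Conversely, take a plane graph on the perturbed points and move the points back. No proper crossing appears, because proper crossings survive small perturbations. After subdividing edges at the vertices they contain and merging duplicates, the graph is plane again. Polynomially many bits suffice for this, and lengths change by a negligible factor. In \S\,\ref{sec:diamond} and \S\,\ref{sec:repair} we therefore assume that no three points are collinear and no two share a coordinate.

A polygonal curve is \emph{free} for a plane graph $H$ if it avoids the interiors of the edges of $H$. It may pass through vertices. Let $d^\circ_H(p,q)$ be the infimum of the lengths of free curves from $p$ to $q$. We use three known tools.

\paragraph{(T1) Completion.} The constrained Delaunay triangulation of $H$ contains $H$ and joins any two mutually visible vertices by a path at most $2.42$ times as long as their distance~\cite{BK}. A free curve can be pulled taut into a chain of visible pairs. So for every plane graph $H$ we can compute a triangulation $T\supseteq H$ with $d_T\le 3d^\circ_H$.

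\paragraph{(T2) Straightening.} Given disjoint simple polygonal paths, some of which may be single points, treat their endpoints as obstacles. The shortest paths homotopic to the given ones bend only at obstacles, do not cross, and can be computed in polynomial time~\cite{EKL}.

Now let a graph with vertex set $V$ be drawn without crossings, using polygonal arcs. Trim the arcs slightly at both ends, add the points of $V$ as obstacles, apply the result just stated, and move the endpoints back. We obtain a plane graph on $V$ in which the ends of each arc $\gamma$ are joined by a path of length at most $|\gamma|+\delta$, for any prescribed $\delta>0$. There are finitely many graphs on $V$, so such a graph also exists for $\delta=0$.

\paragraph{(T3) Snap rounding.} Tile the plane with half-open square \emph{pixels} of side $\rho$. Call a pixel \emph{hot} if it contains a vertex of a given plane graph. Replace each edge by the path through the centers of the hot pixels that it meets, in order. After merging duplicates, the result is a plane graph on these centers~\cite{Hobby,GM}. Each edge grows by $\O(\rho)$ for each hot pixel it meets.

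\subsection{Graphs with the diamond property}\label{sec:diamond}

Let $0<\tau\le1/10$. An edge $e$ is \emph{$\tau$-good} if one of the two isosceles triangles with base $e$ and base angles $\tau$ has no point of $S$ in its interior. We fix such a triangle $\Delta(e)$ and call its side of $e$ the \emph{clean side}. Note the following.
\begin{quote}
$(*)$ If $x\in e$ has distance at least $m$ from both ends of $e$, then the open half-disk of radius $m\sin\tau$ around $x$ on the clean side lies inside $\Delta(e)$.
\end{quote}
In this subsection $H$ is a plane graph on $S$ all of whose edges are $\tau$-good. We first show that an edge passing close to the clean side of $e$ is long and almost parallel to $e$.

\begin{lemma}\label{lem:parallel}
Let $x\in e$ have distance at least $m$ from both ends of $e$. Choose coordinates $(X,Y)$ with origin $x$, with $e$ on the $Y$-axis, and with clean side $X>0$. Let an edge $g$ pass through a point $y$ with $X(y)>0$ and $|xy|\le\delta m$, where $\delta\le\tau/100$. Then $g$ has $|dX/dY|\le2\delta$, and it runs from $Y=-2m/3$ to $Y=2m/3$ within $X>0$. In particular, $y$ has distance at least $m/2$ from both ends of $g$.
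\end{lemma}
\begin{proof}
The rectangle $0<X<\tau m/3$, $|Y|<2m/3$ lies in $\Delta(e)$. So $g$ has no endpoint in it, and $g$ avoids its left side. Follow $g$ from $y$ in a direction in which $X$ does not increase. It leaves through the top or the bottom, after moving at least $m/2$ vertically and at most $\delta m$ horizontally. This gives the slope bound. In the other direction $X$ stays below $3\delta m<\tau m/3$, so $g$ leaves through the opposite side. \qed
\end{proof}

Fix $p,q\in S$ and put $\beta=\tau/1000$. For an edge $e$ that crosses the segment $pq$, let $x_e$ be the crossing point. The \emph{near end} of $e$ is an endpoint closest to $x_e$, and $m(e)$ is its distance from $x_e$. The \emph{class} of $e$ consists of four items:
\begin{enumerate}
\item the power of two $M$ with $M\le m(e)<2M$;
\item whether the clean side of $e$ faces $p$ or $q$;
\item the quadrant containing the vector from $x_e$ to the near end;
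\item the integer $\lfloor |px_e|/(\beta M)\rfloor$.
\end{enumerate}

\begin{lemma}\label{lem:bundle}
Let $f,f'$ be edges of the same class, possibly equal, with parameter $M$. Then there is a free curve of length $\O(M)$ that connects points of $pq$ just outside the two ends of the interval $x_fx_{f'}$.
\end{lemma}

The edges between $f$ and $f'$ are almost parallel and all end within distance $\O(M)$ on the same side, so we can walk around them. The proof is in the Appendix.

\begin{theorem}\label{thm:diamond}
If all edges of $H$ are $\tau$-good, then $d^\circ_H(p,q)=\O(|pq|/\tau)$ for all $p,q\in S$. In particular, a triangulation whose edges are all $\tau$-good has dilation $\O(1/\tau)$.
\end{theorem}
\begin{proof}
Walk from $p$ to $q$. On arriving at an edge, use Lemma~\ref{lem:bundle} to get past the last edge of its class, and continue from there. Each class is used at most once. It remains to show that the sum of $M$ over the nonempty classes is $\O(|pq|/\tau)$.

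Choose one edge $e$ from each class. Let $J(e)$ be the interval of the line $pq$ on the clean side of $e$ whose points have distance between $\beta M$ and $2\beta M$ from $x_e$. By $(*)$, it lies in the segment $pq$.

Suppose that $J(e)$ and $J(e')$ meet, that the two clean sides face the same way, and that $M'\le M/4$. Then $x_{e'}$ lies on the clean side of $e$, within $2\beta M$ of $x_e$. Lemma~\ref{lem:parallel} gives $m(e')\ge M/2\ge2M'$, a contradiction.

So the intervals containing a given point have at most two values of $M$ for each facing. For each of these there are four quadrants and at most two values of the last item. Hence every point is covered at most $32$ times, and $\sum\beta M\le32|pq|$.

In a triangulation, mutually visible vertices are adjacent, so $d_H=d^\circ_H$. \qed
\end{proof}

\subsection{Bounded dilation at small cost}\label{sec:repair}

We now make all edges of a plane graph $G$ on $S$ good by pushing them against nearby points. Pushing them one at a time would let the errors accumulate. We push them all at once, by a rule under which they cannot cross.

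Let $\lambda:\R\to[0,1/10]$ be a $1$-Lipschitz function. Consider an edge $e=uv$ with $x_u<x_v$ and slope $\mu$, on the line $y=\ell(x)$, and put $\lambda_e=\lambda(\mu)$. If $\lambda_e=0$, let $\pi(e)=e$. Otherwise, for $x_u\le s<t\le x_v$, define
\[
\kappa(x)=\ell(x)+\lambda_e\,\frac{(x-s)(t-x)}{t-s}.
\]
The open region $\ell(x)<y<\kappa(x)$ is a \emph{cap} of $e$. Its \emph{arc} is the graph of $\kappa$ over $[s,t]$, and has slopes in $[\mu-\lambda_e,\mu+\lambda_e]$. The cap is \emph{empty} if it contains no point of $S$. For $s<x<t$, its height is
\begin{equation}\label{eq:height}
\kappa(x)-\ell(x)=\lambda_e\Big/\Big(\frac1{x-s}+\frac1{t-x}\Big).
\end{equation}

\begin{lemma}\label{lem:path}
If $\lambda_e>0$, we can compute an $x$-monotone path $\pi(e)$ from $u$ to $v$, each edge of which joins two consecutive points of $S$ on the arc of an empty cap of $e$. Its length is at most $|e|/\cos\lambda_e$.
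\end{lemma}
\begin{proof}
Set $s=x_u$ and increase $t$ until a second point of $S$ appears on the arc. Append the points on the arc in order, and let $z$ be the last one.

If $z\ne v$, keep increasing $t$ and adjust $s$ so that $z$ stays on the arc. By~\eqref{eq:height}, $ds/dt=(x_z-s)^2/(t-x_z)^2$. The derivative of $1/(x-s)+1/(t-x)$ is then positive for $x<x_z$ and negative for $x>x_z$. So the cap shrinks to the left of $z$ and grows to its right. It stays empty until a new point to the right of $z$ appears on the arc, which happens at $t=x_v$ at the latest. Append the new points and repeat.

Each edge of the path has slope within $\lambda_e$ of $\mu$, so it makes an angle of at most $\lambda_e$ with $e$. This gives the length bound. \qed
\end{proof}

\begin{lemma}\label{lem:plane}
The union of the paths $\pi(e)$, $e\in G$, is a plane graph.
\end{lemma}
\begin{proof}
Suppose that edges $zz'$ of $\pi(e)$ and $aa'$ of $\pi(e')$ cross at $w$, with $x_a<x_{a'}$. Then $e\ne e'$, and we may assume that $e'$ is above $e$ at $x_w$. Since $w$ is on or above $e'$, it is strictly above $e$. So $\lambda_e>0$, and $w$ lies in the empty cap $A$ that defines $zz'$. Let $\kappa$ be its parabola, and let $\mu'$ and $\ell'$ be the slope and the line of $e'$.

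The edge $e'$ meets $A$ at $x_w$. It cannot end in $A$ or cross $e$, so it contains a chord of the arc of $A$, over some interval $[s'',t'']$. Thus
\[
\kappa(x)=\ell'(x)+\lambda''(x-s'')(t''-x)/(t''-s'')
\]
for some $\lambda''>0$. The slopes $\mu'\pm\lambda''$ occur on the arc of $A$. Therefore
\[
\lambda''\le\lambda_e-|\mu-\mu'|\le\lambda_{e'} .
\]
In particular $\lambda_{e'}>0$, and $aa'$ is defined by an empty cap $A'$ of $e'$. Let $\kappa'$ be its parabola and $[s',t']$ its interval, and put $\phi=\kappa-\kappa'$.

We have $\phi(x_a)\le0$. Otherwise $a$ would lie below $\kappa$ and on or above $\ell'$, hence in $A$. Likewise $\phi(x_{a'})\le0$.

One of $z,z'$, say $z'$, is strictly above the line $aa'$. Since $z'\notin A'$, the segment $wz'$ reaches the arc of $A'$ at some abscissa $x^*\in(x_a,x_{a'})$. This segment lies in the closure of $A$, so $\phi(x^*)\ge0$.

As $\phi$ has degree at most two, it is either zero or strictly concave. In both cases $\phi\le0$ at $s'$ and $t'$. So $\kappa\le\ell'$ at these two points, while $\kappa(x^*)>\ell'(x^*)$. This means $s'\le s''<x^*<t''\le t'$. Together with $\lambda''\le\lambda_{e'}$, formula~\eqref{eq:height} gives $\kappa(x^*)\le\kappa'(x^*)$, with equality only if $\kappa=\kappa'$. Hence $\kappa=\kappa'$.

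So $zz'$ and $aa'$ are crossing chords of one parabola, and $a$ or $a'$ lies strictly between $z$ and $z'$ on it. But $z$ and $z'$ are consecutive. \qed
\end{proof}

\begin{lemma}\label{lem:good}
Let $\lambda_e>0$ and let $f$ be an edge of $\pi(e)$.

(a) If $|\mu|\le2$, then $f$ is $(\lambda_e/25)$-good.

(b) If $e$ is $\tau$-good and $\tau\ge4\lambda_e$, then $f$ is $(\tau/2)$-good.
\end{lemma}
\begin{proof}
(a) Let $f$ have horizontal extent $w$, and let its cap have width $L=t-s$. The arc passes $\lambda_ew^2/(4L)$ above the midpoint of $f$. If the ends of $f$ have abscissae $s+a$ and $t-a'$, their heights above $e$ are at least $\lambda_eaw/L$ and $\lambda_ea'w/L$. So $e$ passes at least $\lambda_ew(L-w)/(2L)$ below the midpoint.

These two offsets add up to at least $\lambda_ew/4$. Hence the closed cap contains a triangle with base $f$ whose apex is $\lambda_ew/8$ above or below the midpoint. The slopes of its other two sides differ from that of $f$ by $\lambda_e/4$. The slope of $f$ is at most $2.1$ in absolute value, so the base angles exceed $\lambda_e/25$.

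(b) If $\Delta(e)$ lies above $e$, then its interior contains every arc except for the arc's ends, and $\pi(e)=e$.

Suppose it lies below, and rotate the plane so that $e$ is horizontal. The triangle below $f$ with base angles $\tau/2$ has sides of inclination at most $3\tau/4$. The ends of $f$ are on or above $e$, so the triangle stays above the lines through the two legs of $\Delta(e)$. It is therefore covered by $\Delta(e)$ and the region between $e$ and $\pi(e)$. The interior of that region is covered by empty caps. \qed
\end{proof}

\begin{theorem}\label{thm:repair}
Given a plane graph $G$ on $S$ and $0<\eps\le1$, we can compute in polynomial time a triangulation $T$ of $S$ such that, for all $p,q\in S$,
\[
d_T(p,q)\le(1+\eps)\,d_G(p,q)\qquad\text{and}\qquad d_T(p,q)=\O(|pq|/\sqrt\eps).
\]
The order of the second bound is optimal.
\end{theorem}
\begin{proof}
Choose a rational $\lambda_1\in[\sqrt\eps/20,\sqrt\eps/10]$ and put $\lambda_2=\lambda_1/100$. We push twice. Round $i$ uses the function
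\[
\lambda(\mu)=\max\{0,\min\{\lambda_i,\,2+\lambda_i-|\mu|\}\},
\]
and in the second round the two coordinates are exchanged.

After the first round, every edge with slope in $[-1,1]$ comes from an edge with slope in $[-2,2]$. By Lemma~\ref{lem:good}(a) it is $(\lambda_1/25)$-good. In the second round, edges with $|\mu|\le2$ in the new coordinates are replaced by $(\lambda_2/25)$-good edges. The other edges have old slope in $[-1,1]$. They are either unchanged or, by Lemma~\ref{lem:good}(b), replaced by $(\lambda_1/50)$-good edges.

The final graph $H$ is plane by Lemma~\ref{lem:plane}, and all its edges are $(\lambda_1/2500)$-good. Also $d_H\le d_G/(\cos\lambda_1\cos\lambda_2)\le(1+\eps/2)d_G$. Now complete $H$ by (T1) and apply Theorem~\ref{thm:diamond}.

For the lower bound, take the four points $(\pm1,0)$ and $(0,\pm2\sqrt\eps)$, and let $G$ consist of the horizontal edge. Since $\sqrt{1+4\eps}>1+\eps$, the triangulation must keep this edge. The other two points then have stretch at least $1/(2\sqrt\eps)$. \qed
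\end{proof}

\subsection{Arbitrary demands}\label{sec:scheme}

\begin{theorem}\label{thm:main}
Fix $k\ge1$. Given $S$, $D$ and $0<\eps\le1/2$, we can compute deterministically a triangulation $T$ of $S$ such that $\W(T)$ is at most $1+\eps$ times the minimum. The running time is $2^{2^{\O(\eps^{-1-k/2}\log(1/\eps))}}$ times a polynomial in the input size whose degree does not depend on $\eps$. The dilation of $T$ is $\O(1/\sqrt\eps)$.
\end{theorem}

The plan is to split the demand into groups by scale and location, and to solve each group by exhaustive search. A random translation keeps most of these solutions apart. We merge those and let Theorem~\ref{thm:repair} take care of the rest.

It suffices to reach the ratio $1+\O(\eps)$, with constants depending on $k$. We assume that $1/\eps\ge10$ is an integer. Let $T_{\rm opt}$ be an optimal triangulation. Let $C\ge10$ be an integer of order $1/\sqrt\eps$ that bounds the dilation in Theorem~\ref{thm:repair}, and put $\eta=\eps/C^k$.

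A pair with $D(p,q)>0$ is a \emph{request}, and its \emph{mass} is $D(p,q)|pq|^k$. The total mass is at most $\W(T_{\rm opt})$.

For an integer $B$, define
\[
K=c_0\,(B/\eps^8)^4,\qquad b=\big\lceil\log_2\big(10CK^3/(\eps\eta^2)\big)\big\rceil,
\]
where $c_0$ is an absolute integer constant fixed in the proof of Lemma~\ref{lem:layout}. We take the least $B$ with $b\le\eta B$. Since $b=\O(\log(B/\eta))$, we have $B=\O(\eta^{-1}\log\eta^{-1})$. Note also that $B\ge C$.

\paragraph{Hubs.} A request has \emph{scale} $j$ if $2^j\le|pq|<2^{j+1}$. For each scale that occurs, let $N_j$ be a maximal subset of $S$ with pairwise distances greater than $2^j\eps/C$. The \emph{hubs} $\hat p,\hat q$ of a request of scale $j$ are points of $N_j$ nearest to $p$ and $q$. Thus $|p\hat p|,|q\hat q|\le\eps|pq|/C$.

\paragraph{Bands and cells.} Choose $o\in\{0,\dots,B+b-1\}$ and $a\in\{0,\dots,1/\eta-1\}$ uniformly at random. For $i\in\mathbb Z$, put $r_i=2^{o+i(B+b)}$ and $R_i=2^Br_i$, so that $r_{i+1}=2^bR_i$. \emph{Band} $i$ consists of the requests with $r_i\le|pq|<R_i$. It has three nested square grids:
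\begin{itemize}
\item \emph{pixels} of side $\rho_i=\eps r_i/K^2$;
\item \emph{blocks} of side $r_i$;
\item \emph{cells} of side $L_i=10CR_i/\eta$, translated by $10CR_i\cdot(a,a)$.
\end{itemize}
The choice of $b$ gives
\begin{equation}\label{eq:gap}
L_i\le(\eta/K)\,\rho_{i+1}.
\end{equation}
Fix one end $p$ of each request. A request of band $i$ is \emph{assigned} to the cell $Q$ containing $p$ if $p$ has distance at least $4CR_i$ from the boundary of $Q$. Let $\bar p,\bar q$ be the centers of the pixels that contain its hubs. Then $|\bar p\bar q|\ge|pq|/2\ge r_i/2$. From now on we consider only cells with an assigned request.

\paragraph{Layouts.} A \emph{layout} of a cell $Q$ of band $i$ is a plane graph $H$ without isolated vertices that has the following properties.
\begin{enumerate}
\item[(L1)] Every vertex is the center of a pixel containing a point of $S$, and lies in $Q$ at distance at least $r_i$ from the boundary.
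\item[(L2)] Every block meets at most $K$ edges.
\item[(L3)] For each request assigned to $Q$, the points $\bar p,\bar q$ are vertices of one component.
\end{enumerate}
Its \emph{cost} is $\sum D(p,q)\,d_H(\bar p,\bar q)^k$, summed over the requests assigned to $Q$.

\begin{lemma}\label{lem:layout}
Each cell $Q$ has a layout $H$ such that $d_H(\bar p,\bar q)\le(1+\O(\eps))\,d_{T_{\rm opt}}(p,q)$ for all requests assigned to $Q$.
\end{lemma}

The proof is in the Appendix. By Theorem~\ref{thm:repair} we may use a nearly optimal triangulation of bounded dilation, in which only $\eps^{-\O(1)}$ hub-to-hub paths of each scale pass through a block. This is why $K$ can be polynomial in $B$, although the band spans a factor $2^B$. That in turn allows $b\le\eta B$.

A cell has $2^{\O(B)}$ pixels. We try all $2^{2^{\O(B)}}$ graphs on their centers and find a layout $H_Q$ of minimum cost, up to a factor $1+\eps$.

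\paragraph{Translation.} Let $Z=n^2K/\eta$, and choose $z$ uniformly from $\{0,\frac1Z,\dots,\frac{Z-1}Z\}^2$. Translate every layout of band $i$ by $\rho_iz$. It stays inside its cell, at distance at least $r_i/2$ from the boundary. A cell is \emph{hit} if it meets a translated layout of a higher band. A request is \emph{served} if it is assigned to a cell that is not hit, and \emph{lost} otherwise.

\begin{lemma}\label{lem:lost}
Every request is lost with probability $\O(\eta)$.
\end{lemma}
\begin{proof}
A request belongs to no band with probability $b/(B+b)\le\eta$. If it belongs to band $i$, then each coordinate of $p$ is closer than $4CR_i$ to a line of the cell grid for at most one value of $a$. So it is unassigned with probability at most $2\eta$.

Now fix $o$ and $a$, which determine the layouts, and let the request be assigned to $Q$. Consider a band $i'>i$. By~\eqref{eq:gap}, the diameter of $Q$ is at most $2L_i\le\rho_{i'}$. An edge of band $i'$ that can be translated onto $Q$ therefore meets one of $\O(1)$ blocks, and there are $\O(K)$ such edges.

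For each of them, the vectors $z$ that make it meet $Q$ lie in a strip of width $2L_i/\rho_{i'}$. This strip has probability $\O(L_i/\rho_{i'}+1/Z)$. The values $\rho_{i'}$ grow geometrically, and at most $n^2$ bands are nonempty. So $Q$ is hit with probability $\O(KL_i/\rho_{i+1}+Kn^2/Z)=\O(\eta)$. \qed
\end{proof}

\paragraph{Merging.} The translated layouts of the cells that are not hit are pairwise disjoint. It remains to move their vertices to points of $S$.

\begin{lemma}\label{lem:merge}
We can compute a plane graph $G$ on $S$ with the following property. For every served request, assigned to $Q$, there are $p',q'\in S$ with
\[
|pp'|,\,|qq'|=\O(\eps|pq|/C)\qquad\text{and}\qquad d_G(p',q')\le(1+\O(\eps))\,d_{H_Q}(\bar p,\bar q).
\]
\end{lemma}
\begin{proof}
We keep only the translated layouts of cells that are not hit. For each of their vertices, draw a segment to a point of $S$ in the pixel from which the vertex came. We call this segment a \emph{leash}; it is not an edge. In band $i$ it has length at most $3\rho_i$ and stays inside its cell.

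Subdivide each edge at the points of $S$ on it, and wherever it meets a leash of its own layout in a single point. Let $F$ be the union of the subdivided layouts and of $S$. This is a plane graph. Its vertices outside $S$ are called \emph{Steiner vertices}.

We claim that a Steiner vertex $v$ of band $i$ has $d^\circ_F(v,S)\le5\rho_i$. We use induction on $i$. The vertex lies on a leash of its layout, and we follow that leash towards $S$. The leash crosses its own layout only at vertices. It meets no other layout of band $i$ or higher, because its cell is not hit.

If we reach $S$ without meeting a layout of a lower band $i'$, we are done. Otherwise we stop at the first contact and walk alongside the edge we have met to one of its ends. From there we continue by induction. The total length is at most $3\rho_i+2L_{i'}+5\rho_{i'}\le5\rho_i$, by~\eqref{eq:gap}. This proves the claim.

Complete $F$ to a triangulation by (T1), and take in it a forest of (approximately) shortest paths to $S$. Each tree contains exactly one point of $S$, its root. A Steiner vertex $v$ of band $i$ is joined to its root $v^\downarrow$ by a tree path of length $\O(\rho_i)$. For $v\in S$ we have $v^\downarrow=v$.

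Contract each tree to its root. An edge $vw$ of $F$ with $v^\downarrow\ne w^\downarrow$ becomes an arc that follows a tree from $v^\downarrow$ to $v$, then the edge, and then a tree to $w^\downarrow$. As in any contraction of a plane graph, these arcs can be drawn without crossings in a thin neighborhood of the trees. Straighten them by (T2), with negligible error, to obtain $G$.

Consider a served request of band $i$, and a shortest path from $\bar p$ to $\bar q$ in $H_Q$, of length $l\ge r_i/2$. Its translate meets $\O(l/r_i)$ blocks. By (L2), each of these meets $\O(K)$ edges and $\O(K)$ leashes of this layout. So the path has $\O(K^2l/r_i)$ Steiner vertices. Each of them adds $\O(\rho_i)$ to its length in the contraction, for a total of $\O(\eps l)$.

Let $p',q'$ be the roots of the two ends of the path. They are within $\O(\rho_i)$ of the hubs, and $\rho_i\le\eps|pq|/C$. \qed
\end{proof}

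\begin{proof}[of Theorem~\ref{thm:main}]
Try all triples $(o,a,z)$ and keep one that minimizes, up to a factor two, the mass of the lost requests. By Lemma~\ref{lem:lost}, this mass is $\O(\eta)\W(T_{\rm opt})$. Apply Theorem~\ref{thm:repair} to the graph $G$ of Lemma~\ref{lem:merge}, and output the resulting triangulation $T$.

Since $T$ has dilation at most $C$, the lost requests contribute
\[
C^k\cdot\O(\eta)\,\W(T_{\rm opt})=\O(\eps)\,\W(T_{\rm opt}).
\]
A served request satisfies
\[
d_T(p,q)\le C|pp'|+(1+\eps)\,d_G(p',q')+C|qq'|\le(1+\O(\eps))\,d_{H_Q}(\bar p,\bar q).
\]
So the served requests contribute at most $1+\O(\eps)$ times the total cost of the layouts $H_Q$. By Lemma~\ref{lem:layout}, this is at most $(1+\O(\eps))\W(T_{\rm opt})$.

For each triple there are at most $n^2$ cells. Apart from the search for layouts, all steps take time polynomial in the input size and in $2^B$. Finally, $B=\O(\eps^{-1-k/2}\log(1/\eps))$. \qed
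\end{proof}

Because the demands are arbitrary, the scheme can serve as an oracle for the multiplicative weights method~\cite{AHK}. This lets us match the minimum dilation in expectation.

\begin{corollary}
Let $t^*$ be the minimum dilation of a triangulation of $S$. For fixed $\eps>0$, we can compute in polynomial time a list of $\O(\log n)$ triangulations such that, in a uniformly random one, every pair has expected stretch at most $(1+\eps)t^*$.
\end{corollary}
\begin{proof}
Give each pair the weight $y(p,q)=1$. In each round, apply Theorem~\ref{thm:main} with $k=1$ and $D(p,q)=y(p,q)/|pq|$. The stretches $\sigma(p,q)$ in the result are at most some $C=\O(1/\sqrt\eps)$, and their $y$-weighted mean is at most $(1+\eps)t^*$. Multiply each $y(p,q)$ by $1+\eps\sigma(p,q)/C$.

After $m$ rounds, the total weight is at most $n^2\exp(m\eps(1+\eps)t^*/C)$. A pair whose mean stretch over the rounds is $\bar\sigma$ has weight at least $(1+\eps)^{m\bar\sigma/C}$. For $m=\lceil C\eps^{-2}\ln n\rceil$ this gives $\bar\sigma\le(1+\O(\eps))t^*$. \qed
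\end{proof}

\section{Open questions}

Our running time is doubly exponential in a power of $1/\eps$, and it would be interesting to make it singly exponential. The results here say nothing about exact algorithms, and they do not approximate the dilation of a single triangulation within $1+\eps$.

For non-convex polygons the natural lower bound is the geodesic distance. Nets in this metric can be locally large, so the proof of Lemma~\ref{lem:layout} does not carry over. We do not know whether a PTAS exists in that case, or for general metric edge weights.

Some assumption on the edge weights is necessary. It is NP-hard to decide whether a given set of segments contains a crossing-free spanning tree~\cite{JW}. Give these segments weight $1$ and all others a large weight $M$. The optimum of {\sc madt} is then at most $n^3$ if such a tree exists, and at least $M$ otherwise. So the variant of~\cite{Kozma} with arbitrary positive weights has no constant-factor approximation unless P${}={}$NP.

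\section{Appendix}

\begin{proof}[of Lemma~\ref{lem:bundle}]
If $f=f'$, walk around its near end. Otherwise, name the two edges so that $x_{f'}$ lies on the clean side of $f$. This is possible because their clean sides face the same way. We have $|x_fx_{f'}|\le\beta M$. Use the coordinates of Lemma~\ref{lem:parallel} for $f$ at $x_f$, with the near end of $f$ on the positive $Y$-axis.

By Lemma~\ref{lem:parallel} with $\delta=\beta$, the edge $f'$ meets the $X$-axis at a point $y$ with $0<X(y)\le2\beta M$. Let $\sigma$ be the segment from the origin to $y$. The edges that meet $\sigma$ form the \emph{bundle}. By Lemma~\ref{lem:parallel} with $\delta=2\beta$, each bundle edge $g$ has $|dX/dY|\le4\beta$ and reaches both heights $\pm2M/3$. Let $g^+$ be its upper end. The points of $g$ with $0\le Y\le4M$ have $|X|\le18\beta M$.

\smallskip\noindent\emph{The upper ends have height at most $4M$.}
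By the third item of the class, $f'^+$ is the near end of $f'$. So $f^+$ and $f'^+$ have heights in $[0.9M,2.1M]$. Suppose that a bundle edge $g$ reaches above $4M$. Then $f^+$ and $f'^+$ lie on opposite sides of $g$. Each is within $36\beta M<M\sin\tau$ of a point of $g$ that has distance at least $M$ from both ends of $g$. By $(*)$, one of them lies inside $\Delta(g)$, which is impossible.

\smallskip\noindent\emph{Wedges.}
For a bundle edge $g$, consider the triangle with apex $g^+$ whose base is the horizontal segment of length $\tau M/4$ that starts at $g\cap\sigma$ and lies on the clean side of $g$. One of its sides lies on $g$. We call the other side at the apex the \emph{outer side}. By $(*)$ and convexity, the triangle contains no point of $S$ except $g^+$. Its base is longer than $\sigma$.

Suppose that the clean side of $g$ is the right one. If $g\ne f'$, then $f'$ enters the triangle through the base and cuts it in two. Let the \emph{wedge} $U(g)$ be the closed piece adjacent to $g$. If $g=f'$, let $U(g)$ be the part of $g$ with $Y\ge0$. If the clean side is the left one, define $U(g)$ in the same way using $f$. Put $U=\sigma\cup\bigcup_gU(g)$.

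An edge $h$ outside the bundle meets $U(g)$ at most in $g^+$. Indeed, $h$ cannot end at another point of $U(g)$, it cannot cross $g$, $f$ or $f'$, and it misses $\sigma$. A chord through the interior of $U(g)$ would thus have both ends on the outer side, which is impossible. If $h$ ran along the outer side, it would continue until it crossed $f$ or $f'$.

\smallskip\noindent\emph{The curve.}
The set $U$ is a connected polygonal subset of $Y\ge0$ that meets the $X$-axis in $\sigma$. It contains the parts of all bundle edges with $Y\ge0$, and other edges touch it only in points of $S$. Walk along its outer boundary, starting at the origin on the left side of $f$, over the top, and down to $y$ on the right side of $f'$. Move this curve slightly away from $U$, except where it passes through a point of $S$. The result is free. Finally, walk along the right side of $f'$ from $y$ to $x_{f'}$, which takes length $\O(\beta M)$.

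\smallskip\noindent\emph{Its length.}
The walk uses each piece of the boundary of $U$ at most twice. The pieces on $\sigma$, $f$ and $f'$ have total length $\O(M)$. Let $\Gamma$ be the set of remaining boundary points that lie on a side at the apex of a right wedge. Left wedges are symmetric.

Going down from the apex of a right wedge $U(g)$, the coordinate $X$ increases at rate at most $4\beta$ along $g$, and at rate at least $\tau/16-4\beta$ along the outer side. So the direction $v=(\tau/32,-1)$ lies between these two sides and makes an angle $\Omega(\tau)$ with each.

From all but finitely many points of $\Gamma$, the ray in direction $v$ runs through the interior of a wedge until it reaches $\sigma\cup f'$. A line of direction $v$ meets $\sigma\cup f'$ at most twice. So all but finitely many such lines contain at most three points of $\Gamma$.

The set $U$ lies in the box $|X|\le\tau M$, $0\le Y\le4M$, whose width perpendicular to $v$ is $\O(\tau M)$. Hence $\Gamma$ has length $\O(\tau M)/\Omega(\tau)=\O(M)$. \qed
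\end{proof}

\begin{proof}[of Lemma~\ref{lem:layout}]
We drop the band index from $r,R,\rho$ and put $K_1=B/\eps^8$. Let $T^*$ be the triangulation obtained from $T_{\rm opt}$ by Theorem~\ref{thm:repair}. For each request assigned to $Q$, take a shortest path between its hubs in $T^*$. Break ties by an infinitesimal perturbation of the edge weights, so that the intersection of any two of these paths is empty or a single subpath. Let $\Pi$ be the set of distinct paths.

The path of a request of scale $j$ has length at most
\[
d_{T^*}(p,q)+2\eps|pq|\le(1+\O(\eps))\,d_{T_{\rm opt}}(p,q).
\]
Its length is also at most $C|\hat p\hat q|\le3C2^j\le1.5CR$. It therefore stays within $2CR$ of $p$, and so at distance at least $2CR$ from the boundary of $Q$.

\smallskip\noindent\emph{Few paths meet a block.}
If a path of scale $j$ meets a block, then its ends lie in $N_j$ within distance $\O(C2^j)$ of the block. By packing, there are $\O(C^4/\eps^2)=\O(\eps^{-4})$ such points, and thus $\O(\eps^{-8})$ such paths. The band has $B$ scales, so each block meets $\O(K_1)$ paths.

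\smallskip\noindent\emph{Few long edges meet a block.}
Fix a path in $\Pi$ and a number $l\ge r$. The edges of the path with length in $[l,2l)$ that meet a given block have all their ends within distance $\O(l)$ of each other. The path is a shortest path and $T^*$ has dilation at most $C$. So these edges lie on a subpath of length $\O(Cl)$, and there are $\O(C)$ of them. We need to consider $\O(B)$ dyadic values of $l$. Hence each block meets $\O(K_1CB)=\O(K_1^2)$ edges of $\bigcup\Pi$ that are longer than $r$.

\smallskip\noindent\emph{Marking.}
Mark the ends of each path and the ends of the intersection of any two paths. In addition, place marks along each path as follows. From the current mark, go to the farthest vertex within distance $r$ along the path. If there is none, go to the next vertex.

Each resulting piece is a single edge or has length at most $r$. Two consecutive pieces have total length greater than $r$. By the dilation bound, a path therefore places $\O(C)$ such marks in any block. Altogether, each block contains $\O(K_1^2)$ marked vertices.

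\smallskip\noindent\emph{Straightening.}
Unmarked vertices have degree two in $\bigcup\Pi$. So this graph decomposes into arcs between marked vertices, each of which is a single edge or has length at most $r$. Apply (T2) with $\delta=0$ to the marked vertices and these arcs, and keep only the edges of the replacement paths. Call the result $H_0$.

The distances between the hubs of a request are no longer in $H_0$ than in $T^*$. A single edge can only be replaced by itself, so every edge of $H_0$ longer than $r$ is an edge of $\bigcup\Pi$. The shorter edges that meet a block form a planar graph on the $\O(K_1^2)$ marked vertices near it. Hence each block meets $\O(K_1^2)$ edges of $H_0$.

\smallskip\noindent\emph{Rounding.}
Apply (T3) to $H_0$ and delete isolated vertices, obtaining $H$. Properties (L1) and (L3) hold by construction.

Each edge of $H$ lies within $\rho$ of the edge of $H_0$ that it comes from. Only $\O(K_1^2)$ edges of $H_0$ pass within $\rho$ of a given block. Each of them yields $\O(K_1^2)$ edges of $H$ that meet the block, since only that many hot pixels are nearby. So each block meets $\O(K_1^4)$ edges of $H$. This is (L2), if $c_0$ is large enough.

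Finally, a shortest path in $H_0$ between the hubs of a request has some length $l\ge r/2$, and meets $\O(l/r)$ blocks. In each block there are $\O(K_1^4)=\O(K)$ incidences between its edges and hot pixels. Rounding therefore lengthens it by $\O(K\rho\,l/r)=\O(\eps l)$. \qed
\end{proof}

\end{document}
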